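# The eigenvalue region of doubly stochastic matrices from order 450, by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verbeken and Ginis proved that, for $N\ge450$, the eigenvalues of doubly stochastic matrices of order $N$ fill exactly a union of regular polygons. Below order $10^{30}$ their proof relies on a computer. We give a proof by hand for the whole range. Sort the coordinates of an eigenvector by modulus. If the moduli drop by a fixed multiple of $1/h$ after $h$ coordinates, those coordinates form an almost regular polygon, and an assignment inequality locates the eigenvalue. For $N\ge10^{23}$ one convex function produces such a drop. For $N\ge450$ we obtain it from two opposite bounds on the probability that a random permutation crosses a given radius.

## 1. Where to cut the marks

Let $D_N$ be the set of eigenvalues of doubly stochastic matrices of order $N$. Let $\Pi_j$ be the convex hull of the $j$th roots of unity, and put $U_N=\Pi_1\cup\dots\cup\Pi_N$. Convex combinations of the powers of a $j$-cycle realise all of $\Pi_j$, so $U_N\subseteq D_N$.

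**Theorem 1.** *For every $N\ge450$ we have $D_N=U_N$.*

**In which orders is equality known?** Perfect and Mirsky [8] proved it through order three, and Levick, Pereira and Kribs [6] at order four. It fails at order five [7]. Harlev, Johnson and Lim [5] found numerical evidence for it in the next few orders. Theorem 1 is due to Verbeken and Ginis [3], who also settle orders five and six. In [4] they prove equality near the unit circle in every order.

**What is borrowed and what is new.** Several tools come from [3] and are proved again here:

- random permutations and radial cuts;
- the return $z^d$ and the hull estimates of Lemma 4;
- the twist function of Section 2;
- the Fourier expansion along a winding cycle, a discrete Wirtinger argument [9];
- sawtooth test functions, packets of cuts, and the lattice description of ranks.

Two steps are new. First, we show only that the outer coordinates are *nearly* regular. An assignment polygon is then *exactly* regular, a phenomenon used in [3] at order six. This removes the logarithmic comparison of arguments. Second, Lemma 7 bounds the cost of crossing a cut by means of the return. It replaces the angular tests that [3] verifies by computer.

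We quote Birkhoff's theorem [1], the basic properties of Farey fractions, and the inequality of Dmitriev and Dynkin [2]: every eigenvalue of a stochastic matrix of order $N$ satisfies $|\Im z|\le(1-\Re z)\cot(\pi/N)$.

### 1.1 Wide cuts

Throughout, suppose that $N\ge450$, that $A$ is doubly stochastic, and that $Av=zv$ with $v\neq0$ and $z=re^{\mathrm i\theta}\notin U_N$. Then $\sum v_i=0$. Mixing $A$ with a little of the constant matrix, we may assume $r<1$. Birkhoff's theorem gives a random permutation $P$, called a *draw*, with $\mathbb E\,v_{P(i)}=zv_i$.

Call the coordinates *marks*, put $r_i=|v_i|$, and arrange that $1=r_1\ge\dots\ge r_N$. The *cut* $h$ separates the *prefix* $\{1,\dots,h\}$ from the other labels. Its gap is $g_h=r_h-r_{h+1}$. A draw *crosses* the cut if it sends a label out of the prefix, and otherwise *preserves* it. Let $q$ be the probability of crossing and $q^*\ge q$ the expected number of labels sent out. With $\langle\cdot\rangle$ denoting the average over the prefix, put
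$$L=h\langle r_i\rangle,\quad S=\langle r_i^2\rangle,\quad \sigma=\langle r_i\rangle\langle r_i^{-1}\rangle-1,\quad K=S\langle r_i^{-2}\rangle .$$
Expanding over pairs of labels gives $\operatorname{Var}(r_i)\le\sigma\le(K-1)/4$.

The cut is *wide* if $h=N$ or
$$(1+r_h)^2-(1+r_{h+1})^2\ge40.5/h .$$
The prefix is *admissible* if $h\ge150$, $r_h\ge0.35$, $hr_h^2\ge50$, and either
$$\text{(a)}\ \ S\ge0.86,\ K\le1.17\qquad\text{or}\qquad\text{(b)}\ \ S\ge0.8,\ K\le1.14 .$$
In particular $\sigma\le0.0425$ and $hr_h>86$. Theorem 1 follows because the next two statements contradict each other. The rank $h_0$ is defined in Lemma 4.

**Proposition 2.** *No wide cut has an admissible prefix.*

**Proposition 3.** *The first wide cut $h^*\ge h_0$ has an admissible prefix.*

Sections 2 and 3 prove Proposition 2. Section 4 gives a short proof of Proposition 3 for $N\ge10^{23}$, and Appendix A proves it for all $N\ge450$.

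### 1.2 What the position of $z$ tells us

Write $1-r=\gamma w$ with $\gamma=19.742$, and let $\nu_j$ be the distance from $j\theta/2\pi$ to $\mathbb Z$. In direction $\theta$ the polygon $\Pi_j$ has radius $\cos(\pi/j)/\cos(\pi(1-2\nu_j)/j)$, which is less than $r$. Hence
$$j^2w\le\nu_j(1-\nu_j)\qquad(N/2<j\le N).\tag{1}$$

The number $\theta/2\pi$ lies strictly between consecutive Farey fractions of order $N$, with denominators $d<d'$ and $d+d'>N$. The Dmitriev–Dynkin inequality excludes $d=1$. After conjugation,
$$\theta/2\pi=p/d+t/(dd'),\qquad0<t<1.$$
Put
$$m=d\lfloor N/d\rfloor,\quad n=\min(m,d'),\quad M=n/1.001,\quad B=\tfrac32-\tfrac1{2d}.$$
Then $n>N/2$ and $n\ge N-d+1$. Taking $j=m$ and $j=d'$ in (1), and then eliminating $t$, gives
$$w\le\frac{t}{dd'm}\Bigl(1-\frac{mt}{dd'}\Bigr),\quad w\le\frac{1-t}{dd'^2}\Bigl(1-\frac{1-t}{d}\Bigr),\quad w\le\frac1{dd'(m+d')}.\tag2$$
We also have
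$$1-r\le1.6\,|1-z^2|/N,\qquad1-r\le10.2\,|1-z|/N^2 .\tag3$$
For the first bound use (1) with the even $j\in\{N-1,N\}$, together with $|1-z^2|\ge2r|\sin\theta|$. For the second use (2) and $|1-z|\ge3.9/d$.

The *return* $\lambda=z^d$ has the small argument $\varphi=2\pi t/d'$. Put $k=(1-\Re\lambda)/\Im\lambda$.

**Lemma 4.** *We have $k\le\pi\beta/M$, where $\beta=1+\min(t,1-t)^2(1-1/d)/t\le B$. There is a rank $h_0\ge M/B\ge0.666n$ with*
$$1-r_{h_0}\le\delta_0:=20/(dn)+25/n^2 .$$
*If $h\ge h_0$ and $r_h>0$, the angular gaps $G_j$ between the first $h$ marks satisfy $\sum G_j^2\le4\pi k$.*

*Proof.* The bound on $k$ follows from $1-\Re\lambda\le d(1-r)+\varphi^2/2$, $\Im\lambda\ge0.9996\varphi$ and (2).

The convex hull of the marks is invariant under multiplication by $z$. It contains $z^jv_1$ for $0\le j\le d'/t+2d$, and the arguments of these points leave no gap larger than $\varphi$. So it contains the disk of radius $r^{d'/t+2d}\cos(\varphi/2)$, which is at least $1-\delta_0$ by (2). Choose a label for each vertex of the hull, and let $h_0$ be the largest of them.

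Take consecutive vertices $x,x'$ at angular distance $G$. Since $\lambda x$ lies in the hull, $|x|/|x'|\le\cos G+k\sin G$. The logarithm of the right side has second derivative at most $-1$, so it is at most $kG-G^2/2$. Summing round the hull gives $\sum G^2\le4\pi k$. Thus there are at least $\pi/k$ vertices. Further marks only subdivide the gaps. ∎

## 2. The cost of a twist

Fix an admissible prefix. For $0\le s\le2\pi$ define
$$F(s)=\min\Bigl\{\sum_{i\le h}r_i(1-\cos s_i):\ |s_i|\le\pi,\ \sum s_i=s\Bigr\}.$$
Shrinking the angles shows that every list in $[-\pi,\pi]$ with $|\sum s_i|\ge s$ costs at least $F(s)$.

**Lemma 5.** *For $0\le s<s'\le2\pi$,*
$$\frac{L}{1+1.01\sigma}\le\frac{F(s')-F(s)}{\cos(s/h)-\cos(s'/h)}\le\frac L{1+\sigma}.$$

*Proof.* Since $F(s)\le2\pi^2/h<r_h$, the minimiser has $0\le s_i<\pi/2$. So $r_i\sin s_i=b$ is independent of $i$, and $F'(s)=b$. Concavity of the sine gives $b\langle r_i^{-1}\rangle\le\sin(s/h)$. This is the upper bound, and it implies $b\le2\pi/h$.

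Taylor's formula and $\operatorname{Var}(r_i^{-1})\le\sigma/r_h^2$ give
$$\sin(s/h)-b\langle r_i^{-1}\rangle\le\frac{b}{2r_h}\operatorname{Var}(s_i)\le0.503\,\frac{b^3\sigma}{r_h^3}\le0.005\,\sigma b\langle r_i^{-1}\rangle .$$
This is the lower bound. ∎

For $|T|\le2\pi$, let $(t_i)$ be the minimiser for $|T|$, taken with the sign of $T$. The *cost* of a draw in the *frame* $T$ is
$$C_T(P)=L-\Re\sum_{i\le h}e^{-\mathrm i(\arg v_i+\theta+t_i)}v_{P(i)},\qquad\text{so that}\quad\mathbb EC_T=(1-r)L+rF(|T|).$$
Each label sent out of the prefix contributes at least $g_h$ to the cost. For a preserving draw the cost is $\sum r_{P(i)}(1-\cos b_i)$. Here the *deviations* $b_i\in(-\pi,\pi]$ have sum $-h\theta-T$ modulo $2\pi$, because the arguments of the marks cancel.

Write $\nu=\nu_h$. When using frames we conjugate, if necessary, so that $h\theta\equiv2\pi\nu$. The frame $T=2\pi y$ and Lemma 5 now give the following.

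**Lemma 6.** *Put $\kappa=1.0004(1+1.01\sigma)$. For $0\le y\le\frac12-\nu$,*
$$q^*g_h+(1-q)F(2\pi(\nu+y))\le(1-r)L+rF(2\pi y),\tag4$$
$$F(2\pi(\nu+y))-F(2\pi y)\ge\frac{\gamma L}{\kappa h^2}\,\nu(\nu+2y).\tag5$$

## 3. A wide cut exposes a regular polygon

We prove Proposition 2. Suppose that the cut $h$ is wide and its prefix is admissible. If $h=N$, then $q=q^*=0$ and the terms containing $g_h$ are absent. Otherwise $g_h\ge10.125/h$.

Put $\zeta=e^{2\pi\mathrm i/h}$ and $a=|\zeta-1|^2$. Define $\varrho$ and $u$ by $\varrho e^{2\pi\mathrm i\nu/h}=1-u+u\zeta$. Since $z\notin\Pi_h$, we have $r>\varrho$ and $1-r^2<au(1-u)$.

### 3.1 Two draws that differ by one turn

Take the frames $T_+=2\pi(1-\nu)$ and $T_-=-2\pi\nu$, and put $F_0=F(2\pi)$. Call a draw *positive* or *negative* if it preserves the cut and costs less than $F_0$ in the corresponding frame. Let $p_+$ and $p_-$ be the two probabilities.

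The deviations of such a draw sum to zero and are less than $0.7$ in absolute value. So if $P$ is negative and $Q$ is positive, the angles $s_i$ from $v_{P(i)}$ to $v_{Q(i)}$ satisfy $|s_i|<\pi$ and $\sum s_i=2\pi$. In particular the two classes are disjoint.

Put $q'=q\max(0,1-g_h/F_0)$. The mean cost in the frame $T_+$ is at least $(1-p_+-q')F_0$. Using Lemma 5 and $\varrho\cos(T_+/h)=1-(1-u)a/2$, we get
$$(p_++q')F_0\ge F_0-\varrho F(T_+)-(1-\varrho)L\ge\frac{L}{1+1.01\sigma}\Bigl(\frac{au}2-1.01\sigma(1-\varrho)\Bigr).$$
The same holds for $p_-$, with $1-u$ in place of $u$. Now $1-\varrho\le0.5005\,au(1-u)$ and $F_0\le aL/(2(1+\sigma))$. Multiplying the two bounds gives
$$p_+p_-+q'\ge(p_++q')(p_-+q')\ge\frac{u(1-u)}{1+1.08\sigma}.$$

For independent draws put $\mathcal E=\sum_{i\le h}|v_{P(i)}-v_{Q(i)}|^2$. Summing the row variances over the prefix gives
$$(1-r^2)hS\ge q(r_h^2-r_{h+1}^2)+\tfrac12\mathbb E\,\mathcal E .\tag6$$
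We have $F_0\le2\pi^2/h$ and $ahS\le4\pi^2/h$. Wideness therefore implies $q(r_h^2-r_{h+1}^2)\ge1.046\,q'ahS$. The left side of (6) is less than $u(1-u)ahS$. Hence some negative $P$ and positive $Q$ satisfy
$$\mathcal E\le(1+1.08\sigma)ahS .\tag7$$

### 3.2 Two moments

Take $y=\frac12-\nu$ in (4). Lemma 5 and $r>\varrho$ give $F(\pi)-rF(2\pi y)\ge(1-r)L/(1+1.01\sigma)$. Thus
$$q^*(g_h-F(\pi))\le1.01\sigma(1-r)L,\qquad\text{so}\quad q^*\le0.195\,\sigma h^2(1-r).$$
Summing the row equations and the second moments of the rows gives
$$|1-z|\,|h\langle v_i\rangle|\le2q^*,\qquad|1-z^2|\,|h\langle v_i^2\rangle|\le(1-r^2)hS+2q^* .$$
For the rest of this section, divide all marks by $\sqrt S$. Then $\langle r_i^2\rangle=1$, and the radii in the prefix lie in $[0.35,S^{-1/2}]$. By (3),
$$|\langle v_i\rangle|\le0.01\sigma,\qquad|\langle v_i^2\rangle|\le3.2/N+0.78\sigma .\tag8$$

### 3.3 The winding cycle

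The permutation $P(i)\mapsto Q(i)$ has a cycle whose angles $s_i$ sum to at least $2\pi$. Let its length be $\ell=(1-s)h$. Let $V\le s/S$ be the sum of $r_i^2/h$ over the labels of the prefix that it omits.

*How many labels can be omitted?* By (7), the chords $x_i=2\sin(|s_i|/2)$ satisfy $\sum x_i^2\le0.826$. So $|s_i|\le x_i+0.043x_i^2$. Cauchy–Schwarz gives $\mathcal E\ge0.988\cdot4\pi^2/\sum_{\rm cycle}r_i^{-2}$. Consequently
$$s\le\frac1S\Bigl(K-\frac{0.988}{1+1.08\sigma}\Bigr),$$
which is at most $0.263$ in case (a) and $0.235$ in case (b).

Number the marks along the cycle and write $v_j=\sum_{b\bmod\ell}c_be^{2\pi\mathrm ibj/\ell}$. Reversing the numbering if necessary, assume $c:=|c_1|\ge|c_{-1}|$. Put $\lambda_b=4\sin^2(\pi b/\ell)$. With primes omitting $b=0,\pm1$, set
$$Y={\sum}'(\lambda_b/\lambda_1-1)|c_b|^2,\qquad y={\sum}'|c_b|^2\le Y/2.99 .$$
We have $\mathcal E\ge\ell\sum\lambda_b|c_b|^2$ and $a/\lambda_1\le(1-s)^{1.999}$. Parseval's identity, (7) and (8) give
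$$(1+1.08\sigma)(1-s)^{1.999}\ge1-V-(1-s)|c_0|^2+(1-s)Y,\tag9$$
$$(1-s)|c_0|\le\sqrt{sV}+0.01\sigma .$$
Drop $Y$ from (9), and insert the bounds for $c_0$ and $V$. The right side minus the left side is then concave in $s$. In both cases (a) and (b) it is positive at $s=0.06$ and at the upper bound for $s$ just found. Hence $s<0.06$.

It follows that $(1-s)|c_0|^2\le0.071V+0.0001\sigma$, and (9) becomes
$$0.94Y+0.6s\le0.94Y+1.939s-1.071V\le1.09\sigma .\tag{10}$$

*How close is the cycle to a circle?* The cycle contributes $(1-s)\sum c_bc_{-b}$ to $\langle v_i^2\rangle$. By (8),
$$2(1-s)c\,|c_{-1}|\le3.2/N+X,\qquad X:=0.79\sigma+1.071V+y\le0.131 .$$
Parseval's identity and (10) then give $0.977\le c\le1.013$. Therefore
$$|c_{-1}|\le0.545(3.2/N+X),\qquad|c_{-1}|^2\le9.13/N^2+0.0584X .$$

With $x=\pi/\ell$, the sum $\sum'(\lambda_b/\lambda_1-1)^{-1}$ telescopes to $\tan x\,(\cot x+\cot2x)\le3/2$. So the errors $\varepsilon_j=v_j-c_1e^{2\pi\mathrm ij/\ell}$ satisfy
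$$|\varepsilon_j|\le|c_0|+|c_{-1}|+\sqrt{1.5Y}\le0.148+1.92s+3.19Y\le0.306 .\tag{11}$$
Every mark on the cycle thus has radius at least $0.67$.

*The spread $\sigma$ now bounds itself.* We have $\sigma\le\langle r_i^{-1}\rangle\langle(r_i-c)^2/r_i\rangle$ and $\langle r_i^{-1}\rangle\le\sqrt K\le1.082$. On the cycle $|r_j-c|\le|\varepsilon_j|$. The preceding estimates give
$$\sigma\le\frac{14.8}{N^2}+0.076\sigma+0.572Y+\frac1h\sum_{\rm omitted}\Bigl(0.217r_i^2+1.082\frac{(r_i-c)^2}{r_i}\Bigr).$$
Each summand is at most $0.77(1.939-1.071r_i^2)$; by convexity it suffices to check $r_i=0.35$ and $r_i=\sqrt{1.25}$. So (10) yields
$$\sigma\le14.8/N^2+0.916\sigma,\qquad\text{that is,}\quad\sigma\le177/N^2 .$$
Then $s\le322/N^2<1/h$. **No label is omitted.**

Repeat the estimates with $s=V=0$. Now $Y\le1.09\sigma$, $X\le0.46/N$, $0.999\le c\le1$, $|c_{-1}|\le1.84/N$ and $|\varepsilon_j|\le0.043$. Thus $0.95^2\sigma\le y+3.4/N^2$, which gives $\sigma\le6.4/N^2$. After a rotation we have $v_j=c\zeta^j+\varepsilon_j$, where
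$$\sum\zeta^{-j}\varepsilon_j=0,\qquad\sum|\varepsilon_j|^2\le5.8/h,\qquad|\varepsilon_{j+1}-\varepsilon_j|\le0.17\sqrt a .\tag{12}$$
The last bound follows from $\sum|\varepsilon_{j+1}-\varepsilon_j|^2\le ah(|c_{-1}|^2+Y+y)$.

### 3.4 The assignment polygon is exactly regular

Put $n_j=\zeta^{j+1/2}$. We claim that every injection $\iota$ of $\mathbb Z/h$ into the $N$ labels satisfies
$$\sum_j\Re(\bar n_jv_{\iota(j)})\le hc\cos(\pi/h).\tag{13}$$

Suppose first that $\iota$ uses a label outside the prefix. Then the sum is at most $\sum|v_j|-10.1/h$. By (12), $\sum|v_j|\le hc+\sum|\varepsilon_j|^2/1.9\le hc+3.1/h$. Since $hc(1-\cos(\pi/h))\le5/h$, inequality (13) holds.

Suppose now that $\iota$ permutes the prefix. Define heights by $H_{j+1}-H_j=\Re\,\bar n_j(v_{j+1}-v_j)$. They are periodic by the first relation in (12). Fix $i$, and follow the quantity $\Re(\bar n_iv_j)-H_j$ as $j$ varies. It takes the same value at $j=i$ and $j=i+1$. Moving $l\le h/2$ further steps, in either direction, changes it by at most
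$$\sqrt a\sum_{b=1}^l\bigl(-c\sin(2\pi b/h)+0.17\cdot2\sin(\pi b/h)\bigr).$$
This is nonpositive, since summing the sines gives $\sum\sin(2\pi b/h)\ge0.49\sum2\sin(\pi b/h)$. So the quantity is largest at $j=i$. On summing over $i$ the heights cancel, and the identity is an optimal assignment. Its value is $hc\cos(\pi/h)$, which proves (13).

Apply (13) to a draw, with every cyclic shift of $j$. This shows that $\sum_j\zeta^{-j}v_{P(j)}\in hc\,\Pi_h$ for every $P$. The mean of this sum is $hcz$. Hence $z\in\Pi_h$, a contradiction. ∎

## 4. Finding the cut in very large orders

Let $N\ge10^{23}$. A prefix with $h\ge h_0$ and $r_h\ge0.9$ is admissible. So suppose that $r_{h^*}<0.9$. Then no gap meeting $[0.9,0.99]$ is wide, and each has length at most $33/N$.

Divide that interval into $J=10^4$ intervals of length $\omega=0.09/J$. Let the $j$th contain $N_j$ radii. At least $\omega N/100$ of them lie in its middle third.

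Consider the arguments $\theta_l$ of these $N_j$ marks. On the angular gap following $\theta_l$, put
$$H_j'(\alpha)=\max\{\pi/N_j-(\alpha-\theta_l),\,-b\}.$$
The mean of $H_j'$ is positive for $b=0$. For large $b$ it is nonpositive, by Cauchy–Schwarz. Choose $b$ so that $H_j$ is periodic. Then $H_j''\ge-1$ in the sense of distributions, and the right derivative at each mark is $\pi/N_j$. The total rise of $H_j$ is at most $\pi^2/(2N_j)$. So we may assume $|H_j|\le\pi^2/(2N_j)$, and also $|H_j'|\le\pi/\sqrt{N_j}$.

Take smooth functions $0\le\chi_j\le1$, supported in the $j$th interval and equal to one on its middle third, with $|\chi_j'|\le10/\omega$ and $|\chi_j''|\le100/\omega^2$. Put
$$f(\rho e^{\mathrm i\alpha})=\rho^2+\sum_j\chi_j(\rho)H_j(\alpha).$$
Since $N_j\omega^2\ge7\cdot10^5$, the Hessian of $f$ in the polar frame has diagonal entries above $0.7$ and mixed entry below $0.1$ in absolute value. So $f$ is convex.

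Jensen's inequality for $A^d$ gives $\sum f(\lambda v_i)\le\sum f(v_i)$. Bound the left side below by supporting planes at the marks, using right angular derivatives. This gives
$$\sum_i\partial_\alpha f(v_i)\le k\sum_ir_i\,\partial_\rho f(v_i)\le2.01kN<6.1\pi .$$
But the first sum is at least $\sum_j(\omega N/100)\,\pi/N_j\ge\pi\omega J^2/100=9\pi$. This contradiction proves Proposition 3, and hence Theorem 1, for $N\ge10^{23}$.

## Appendix A. Finding the cut from order 450

We prove by induction on $h\in[h_0,h^*]$ that the prefix is admissible. At each step the earlier cuts are not wide and have admissible prefixes. We bound their gaps and add the bounds.

### A.1 The price of crossing a cut

The return makes crossing a large gap expensive, while the twist forces some crossing. Together they bound the gap.

**Lemma 7.** *Let $h_0\le h<N$ have an admissible prefix. Put*
$$\epsilon=hk/\pi-1,\quad\hat\epsilon=\tfrac98\epsilon+\sqrt{\sigma\epsilon},\quad\eta_h=45/h^2,\quad U=2\pi^2t/(dd').$$
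*Then*
$$q(g_h-\eta_h)\le U\hat\epsilon .\tag{14}$$
*If also $E=1-h/M-1.02\sigma>0$, then*
$$g_h-\eta_h\le\frac{\pi^2}{2h}\cdot\frac{\hat\epsilon}{\hat\epsilon+E}.\tag{15}$$

*Proof.* We may assume $g_h>\eta_h$. Let $G_j$ be the angular gap following the mark $v_j$ in the prefix. By Lemma 4, the numbers $x_j=hG_j/2\pi$ have mean one and variance at most $\epsilon$. Put $T_j=(\pi/h)\min(x_j,3)$ and define the convex function
$$f(x)=\max\Bigl\{|x|,\ \max_j\Re\bigl((1-\mathrm iT_j)\,\bar v_jx/r_j\bigr)\Bigr\}.$$
Then $|x|\le f(x)\le(1+\eta_h)|x|$. Since $T_j\le\tan(G_j/2)$, we have $f(v_j)=r_j$ on the prefix.

Jensen's inequality gives, for $0\le l<d$,
$$\sum_{i\le h}f(z^{l+1}v_i)\le\sum_{i\le h}f(z^lv_i)-q\,r^d(g_h-\eta_h).$$
Add these inequalities and use $f(\lambda v_j)\ge r_j(\Re\lambda+T_j\Im\lambda)$. The result is
$$q(g_h-\eta_h)\le\frac\varphi d\Bigl(kL-\sum r_jT_j\Bigr).$$
Now $\min(x,3)\ge x-(x-1)^2/8$. By Cauchy–Schwarz, $\sum r_jT_j\ge\pi(\langle r_i\rangle-\sqrt{\sigma\epsilon}-\epsilon/8)$. Since $kL=\pi\langle r_i\rangle(1+\epsilon)$, this proves (14).

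For (15), put $\nu'=ht/(dd')$. As $h\le n$, we have $\nu_h\ge\min(\nu',1/d-\nu')$. Both candidates $\nu$ satisfy
$$\nu(1-\nu)\ge h^2w+\nu'(1-h/n).$$
For the first this follows from the first bound in (2), which also gives $h^2w\le\nu'$. For the second, write $\alpha=t/d$, $\alpha'=(1-t)/d$ and $\tau=h/d'$. Then $\nu=\alpha'+\alpha(1-\tau)$, and $h^2w\le\tau^2\alpha'(1-\alpha')$ by (2). Moreover
$$\nu(1-\nu)-\tau^2\alpha'(1-\alpha')-\alpha\tau(1-\tau)=(1-\tau)\bigl[\alpha'\bigl((1+\tau)(1-\alpha')-2\alpha\bigr)+\alpha(1-\alpha)(1-\tau)\bigr],$$
which is nonnegative because $\alpha+\alpha'\le\frac12$.

Put $b=\langle r_i\rangle/(1+\sigma)\le1$. Lemma 6 with $y=\frac12-\nu_h$ now gives $q(F(\pi)-g_h)\ge bUE$. Also $F(\pi)\le b\pi^2/(2h)$. Eliminating $q$ by (14) gives (15). ∎

We next remove $t$. Write $\tau=h/M$. By Lemma 4, $\epsilon\le\beta\tau-1\le B\tau-1$. For $t\ge\frac12$ the formula for $\beta$ also gives $4t^2\epsilon\le B\tau-1+3(\tau-1)_+$. So from now on we take
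$$\epsilon=B\tau-1+3(\tau-1)_+,\qquad R=\pi^2\hat\epsilon/d,\qquad f=\frac{\hat\epsilon}{\hat\epsilon+E},\qquad\Gamma=\frac{\pi^2f}{2\tau}.$$
The right sides of (14) and (15) are then at most $R/M$ and $\Gamma/M$.

### A.2 Packets of cuts

A *packet* consists of at most $d$ consecutive cuts. A draw rarely preserves two cuts of one packet.

**Lemma 8.** *Group the cuts $h_0,\dots,h-1$ into packets, and suppose $r_{h-1}\ge\rho$ and $d\le32$. There are numbers $\xi_l\ge0$, one for each packet, with*
$$\sum\xi_l\le\xi:=\frac{0.62\max(d,4)^2N}{\rho\,(n-d)^2},$$
*and with the following property. Suppose that on packet $l$ the numbers $\tilde g=M(g_j-\eta_j)_+$ satisfy $q\tilde g\le R$ and $\tilde g\le\Gamma$, where $\Gamma\ge2R$. Then*
$$\sum\tilde g\le\Gamma+(d-1)R+\frac{R^2+\xi_l\Gamma^2}{\Gamma-R}.\tag{16}$$

*Proof.* Two successive preserved cuts in a packet enclose an invariant block of $s<d$ labels. In the frame $T=0$ for the prefix $h-1$, the deviations on this block sum to $-s\theta$ modulo $2\pi$. Since $1-\cos b\ge\frac4{\pi^2}\min(|b|,\frac\pi2)^2$, the block costs at least $16\rho\min(\nu_s,\frac14)^2/s$. Here $\nu_s\ge(1-d/n)/d$.

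The mean total cost is at most $(1-r)N$. Let $\xi_l$ be the expected number of these blocks in packet $l$. Then (2) gives $\sum\xi_l\le\xi$, and $\sum(1-q)\le1+\xi_l$ on that packet.

List the $\tilde g$ in decreasing order. Each satisfies $\tilde g\le R+(1-q)\tilde g$. If $\tilde g_1\le2R$, their sum is at most $dR+2R(1+\xi_l)$, and (16) follows. Otherwise put $Z=\sum_{j\ge2}(1-q_j)\tilde g_j$. Then $Z\le\tilde g_2(R/\tilde g_1+\xi_l)$ and $\tilde g_2\le R+Z$. Hence $Z\le(R^2+\xi_l\tilde g_1^2)/(\tilde g_1-R)$. This gives (16) with $\tilde g_1$ in place of $\Gamma$, and that expression is increasing for $\tilde g_1\ge2R$. ∎

### A.3 Denominators up to 32

Take the nodes $\tau_0=1/B$, $\tau_1=0.87$, $\tau_2=0.93$ and $\tau_3=0.979$, except that $\tau_3=0.983$ for $d=2$. Take $\rho=0.35$ for $d\le19$ and $\rho=0.55$ for $d\ge20$. We add two statements to the induction:

- $r_h\ge\rho$;
- $\sigma\le\sigma_i$ whenever $h/M\le\tau_i$, with the constants $\sigma_i$ in the table below.

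Form packets backwards from the cut $h-1$. If a nondecreasing function bounds each packet at its last rank, the total is at most its final value plus $1/d$ times its integral over the ranks.

*Up to $\tau_3$.* On $(\tau_{i-1},\tau_i]$ evaluate $\hat\epsilon$ and $f$ with $\sigma=\sigma_i$. There $E>0$, and $\hat\epsilon$ is concave with slope greater than one. Differentiation shows that $f$ is concave and that $f$ and $\Gamma$ increase. Also $R/\Gamma=2\tau(\hat\epsilon+E)/d\le\frac13$. So (16) is at most $\Gamma+(d-\frac12)R+7.6\,\xi_l$.

Put $I_0=\delta_0+0.0006$; the added constant covers the first term of $\sum\eta_j$. Define
$$I_i-I_{i-1}=\frac{\pi^2f}{2d}\log\frac{\tau_i}{\tau_{i-1}}+\Bigl(\frac{\pi^2(d-\frac12)}{d^2}\hat\epsilon+\frac{45}{M\tau_{i-1}^2}\Bigr)(\tau_i-\tau_{i-1}),\tag{17}$$
with $f$ and $\hat\epsilon$ taken at the midpoint of the interval. By concavity, and Chebyshev's integral inequality for $f/\tau$, this bounds the integral over the interval. The last packet and the terms $\xi_l$ add at most
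$$o_i=\bigl(\Gamma+(d-\tfrac12)R+7.6\,\xi\bigr)/M,\qquad\text{evaluated at }\tau_i .$$

*Beyond $\tau_3$.* Here we use that the cuts are not wide, and take $\Gamma=40.5/((1.96+2\rho)\tau_3)$. Evaluate $R$ with $\sigma=0.0425$ at $\tau_4=(N-1)/M\le1.001+(d-2)/M$. Put
$$\Phi=\Gamma+(d-1)R+\frac{R^2}{\Gamma-R}+\frac{45d}{M\tau_3^2}.$$

*The depth profile.* Define a nondecreasing function $\delta$ as follows. It equals $I_0$ on $[0,\tau_0]$. On $(\tau_{i-1},\tau_i]$, for $i\le3$, it runs linearly from $I_{i-1}+o_i$ to $I_i+o_i$. On $(\tau_3,\tau_4]$ it is
$$\delta(\tau)=I_3+\Phi\Bigl(\frac1M+\frac{\tau-\tau_3}d\Bigr)+\frac{\xi\,\Gamma^2}{(\Gamma-R)M},\tag{18}$$
and after $\tau_4$ it is constant. The integral of a nondecreasing function is convex and lies below its chords. Hence $1-r_j\le\delta((j-1)/M)$ for all $j\le h$.

To close the induction we use, with $c=0.93$,
$$\sigma\le\Bigl\langle\frac{(1-r_i)^2}{r_i}\Bigr\rangle,\qquad1-S=\langle1-r_i^2\rangle,\qquad K\le\Bigl(1+\tfrac12\Bigl\langle\Bigl(\frac{r_i}c-\frac c{r_i}\Bigr)^2\Bigr\rangle\Bigr)^2 .$$
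Replace each summand by its maximum over $1-\delta\le r_i\le1$. Each average is then at most the corresponding mean over $[0,h/M]$, which increases with $h$. On a linear piece of $\delta$, the three integrals are overestimated by Simpson's rule, the midpoint rule and the trapezoid rule, respectively.

The worst case is $N=450$ and $n=451-d$. In a row covering several denominators, each term is given its worst value over the row.

| $d$ | $\sigma_1,\ \sigma_2,\ \sigma_3$ | $I_1$ | $I_2$ | $I_3$ | $\delta(\tau_4)$ | $1-S$ | $K$ |
|---|---|---|---|---|---|---|---|
| 2 | .0012, .005, .0165 | .102 | .252 | .437 | .641 | .12 | 1.14 |
| 3 | .0025, .008, .0205 | .159 | .292 | .428 | .632 | .13 | 1.16 |
| 4 | .005, .01, .0205 | .170 | .283 | .394 | .578 | .13 | 1.14 |
| 5–6 | .005, .01, .0205 | .177 | .277 | .373 | .556 | .13 | 1.13 |
| 7–11 | .005, .01, .0205 | .164 | .242 | .316 | .510 | .13 | 1.12 |
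| 12–19 | .005, .01, .0205 | .123 | .174 | .222 | .449 | .13 | 1.10 |
| 20–32 | .005, .01, .0205 | .098 | .133 | .164 | .440 | .15 | 1.12 |

The last six columns are upper bounds. In every row Simpson's rule returns values below the assumed $\sigma_i$, and $\delta(\tau_4)<1-\rho$.

For example, take $d=2$. The third interval has midpoint values $\hat\epsilon=0.2769$ and $f=0.9122$, and the three terms of (17) are at most $0.1248$, $0.0544$ and $0.0062$. The offsets $o_i$ are at most $0.009$, $0.014$ and $0.018$. Simpson's rule gives $\sigma\le0.0010$, $0.0041$ and $0.0155$ at the three nodes. In (18) we have $\Gamma\approx15.49$, $R\approx1.93$ and $\Phi\approx17.9$.

Finally, in every row either $r_h\ge0.54$ and $h\ge280$, or $h\ge409$. So $hr_h^2\ge50$. The last row satisfies (b) and the others satisfy (a). This completes the induction for $d\le32$.

### A.4 Denominators from 33

Here the twist alone suffices. We shall bound the gap at each cut that is not wide by a number $\bar g_j$, in such a way that
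$$\delta_0+\sum_{j\ge h_0}\bar g_j\le0.313,\qquad\delta_0+\sum_{j\ge h_0}(1-j/N)\,\bar g_j\le0.105 .\tag{19}$$
These give $r_h\ge0.687$ and $S\ge0.895^2>0.8$. The secant bound for $1/x$ on $[0.687^2,1]$ then gives $K\le1.14$. So (19) closes the induction in case (b), and we may use $\sigma\le0.035$.

Put $x_h=\nu_h/(h^2w)$, and call the rank $h$ *critical* if $x_h<1.06$. By (2), $h^2w\le0.0176$. At a noncritical rank, therefore, $W:=\kappa h^2w<\nu(1-\nu)$. Use Lemma 6 with $y$ just above $(W-\nu^2)_+/(2\nu)$. Then $F(2\pi(\nu+y))$ exceeds the right side of (4), so $g_h$ cannot exceed it. In the limit,
$$g_h\le(1-r)h+\frac{5.3}{h\,x_h^2}.\tag{20}$$

Let $p'/d'$ be the other Farey neighbour. Write $h$ and the integer nearest to $h\theta/2\pi$ as the pair $l(d,p)+j(d',p')$, with integers $l,j$. Since $0<h<d+d'$, we have $lj\le0$. Hence, by (2),
$$\nu_h=|l|\,t/d'+|j|(1-t)/d\ge w\,(|l|dm+|j|d'^2).\tag{21}$$
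In particular $x_h\ge N/(2h)$. So a critical cut that is not wide has $g_h\le12.3/h$, and it satisfies (20) after adding $7.6/h$. At the ranks $m$ and $d'$ we simply use $12.3/h$.

*The range $33\le d\le N/4$.* Put $\mu=N/n\le4/3$ and $\tau=h/n\ge0.666$. For fixed $j$ the ranks are $d$ apart, and (21) gives three cases.

- For $j=0$ the ranks are $m,m-d,\dots$, and $x_h\ge m/h$.
- For $j=1$ they are $d',d'-d,\dots$, and $x_h\ge d'^2/h^2$.
- For other $j$ we have $x_h\ge|\tau-2j|/\tau^2\ge\frac32$, and $\sum_{j\ne0,1}(\tau-2j)^{-2}<0.48$.

Compare the sums with integrals. The terms (20) contribute at most
$$\Sigma'=\frac{4.94(\mu^2-0.443)+2.65(1-0.443/\mu^2)+1.325+0.636\mu^4}{d}+\frac{2.55\mu^3}{n}.$$
The ranks $m,d'$ and the critical additions contribute at most $\Sigma''=24.6/n+0.69/d$. In the weighted sum of (19), the weights of these two parts are at most $1-0.666/\mu$ and $1-1/(1.06\mu)$.

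With $n=N-d+1$, both totals are convex in $d$, and their endpoint values are largest at $N=450$. Including $\delta_0$, they are at most $0.312$ and $0.100$ at $d=33$. At $d=N/4$ they are at most $0.21$ and $0.09$. This proves (19) in this range.

*The range $d>N/4$.* Now put $\tau=h/N\ge0.333$. By (2), $w\le4/N^3$, and also $\delta_0\le0.0011$. Apart from $d'$ and the multiples of $d$, the ranks form two families, with $j=-b$ or $l=-b$ for $b\ge1$. In each family (21) reads $x_h\ge(\alpha\tau+bH)/\tau^2$, and the ranks with a given $b$ are equally spaced. The parameters have the following lower bounds.

| family | $(\alpha,\ H,\ \text{spacing})$ | $d\le N/2$ | $d>N/2$ |
|---|---|---|---|
| $j=-b$ | $\bigl(\frac mN,\frac{d'(m+d')}{N^2},\frac dN\bigr)$ | $(\frac23,\frac34,\frac14)$ | $(\frac12,\frac12,\frac12)$ |
| $l=-b$ | $\bigl(\frac{d'}N,\frac{d(m+d')}{N^2},\frac{d'}N\bigr)$ | $(\frac12,\frac38,\frac12)$ | $(\frac12,\frac12,\frac12)$ |

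The function $\Psi(\tau)=\sum_{b\ge1}\tau^3/(\alpha\tau+bH)^2$ increases term by term. So we may evaluate it at $1,\frac34,\frac12$ for spacing $\frac14$, and at $1,\frac12$ for spacing $\frac12$. The totals are at most $2.07$ and $4.52$ for $d\le N/2$, and $3.05$ for each family when $d>N/2$.

For the weighted sum, use $\Psi(\tau)\le\tau\Psi(1)$ term by term. The sum of $\tau(1-\tau)$ is at most $\frac34$ for the smaller spacing and $\frac38$ for the larger.

A critical rank in these families must have $b=1$. For $d\le N/2$ there is at most one, with $\tau>0.875$. For $d>N/2$ there are at most two, with $\tau>0.96$. Multiplied by $N$, the contributions to the two sums in (19) are at most the following.

| source | $N/4<d\le N/2$ | $d>N/2$ |
|---|---|---|
| the terms $(1-r)h$ | 35.2, 9.8 | 35.2, 9.8 |
| the ranks $m,d'$ | 43.1, 18.5 | 49.2, 24.6 |
| other multiples of $d$ | 7.1, 4.8 | none |
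| the two families | 35.0, 12.5 | 32.4, 10.3 |
| their critical additions | 8.7, 1.1 | 15.9, 0.7 |
| total | 129.1, 46.7 | 132.7, 45.4 |

Dividing by $N\ge450$ and adding $\delta_0$ gives (19). This completes the proof of Proposition 3 and of Theorem 1. ∎

## Numerical verification

No program is used. Every numerical entry was evaluated by hand from the displayed formulas, and can be checked with a pocket calculator.
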